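\documentclass[jkps]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact Range of the Positive Equation-of-state Parameter in the
Nonsingular Accelerating Dilaton Cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine which positive equation-of-state parameters $w$ can occur in a
geodesically complete universe of the semiclassical two-dimensional dilaton
gravity. For every dilaton potential and every homogeneous state, a complete
universe with $w>0$ has negative energy density, and the supremum of $w$ is at
least a threshold $w_*$. The threshold is $2$ in the Bose-Parker-Peleg model and
$3$ in the Russo-Susskind-Thorlacius model, and we find it for the whole family
containing them. The bound is sharp: for every constant $w\ge w_*$ there is a
potential with a smooth, complete solution of bounded curvature that expands and
accelerates at all times. For $w\ge3$ the coupling can be kept arbitrarily weak,
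while for $w<3$ it must diverge. Any number of smooth transitions from
deceleration to acceleration can be included with an almost constant $w$, without
noncommutativity or patching.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The observed acceleration of the universe~\cite{sn} is usually described through
the equation-of-state parameter $w=p/\rho$, the ratio of the pressure to the
energy density. In a spatially flat universe governed by the Einstein equations,
$\rho$ is positive, and acceleration is equivalent to $w<-1/3$. This link is lost
when a dilaton multiplies the curvature and quantum back reaction is included.
One may then ask what replaces it.

The back reaction is tractable in the two-dimensional
Callan-Giddings-Harvey-Strominger (CGHS) model~\cite{cghs}, whose
Russo-Susskind-Thorlacius (RST)~\cite{rst} and Bose-Parker-Peleg
(BPP)~\cite{bpp} versions belong to a one-parameter family~\cite{cn}. Exactly
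soluble cosmologies of this type were studied in
Refs.~\cite{mr,rey,gv,bk,ky98,zas}. They include regular accelerating solutions,
some of which end in a de Sitter phase~\cite{zas}, and a violation of the weak
energy condition was noticed in examples~\cite{bk,zas}. Kim and
Yoon~\cite{ky} used noncommutative Poisson brackets~\cite{ky06} to describe a
change from deceleration to acceleration, and found that the total state
parameter can remain positive and finite because both $\rho$ and $p$ are
negative. They displayed this for one choice of constants, in a solution that
starts at a curvature singularity, contracts, and is glued from two pieces. Smooth
transitions with bounded curvature were obtained from modified brackets in
Refs.~\cite{ky07,ks}, but those universes cover only a half-line of comoving
time. The state parameters computed there refer to parts of the source: that of
Ref.~\cite{ky07} has a pole, and that of Ref.~\cite{ks} equals one because the
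part considered is traceless. To our knowledge, the positive values of the total
state parameter allowed in a singularity-free universe have not been determined.

In this paper, we determine them. We keep the covariant definition of the total
energy-momentum tensor of Ref.~\cite{ky}, use the ordinary field equations, and
allow an arbitrary dilaton potential. Let $\gamma$ label the family, with
$\gamma=1$ for RST and $\gamma=2$ for BPP, and set
\begin{equation}
 w_*=\begin{cases}3, & \gamma\le 3/2,\\
 \gamma/(\gamma-1), & \gamma\ge3/2.\end{cases}
 \label{wstar}
\end{equation}
For every real $\gamma$ and every positive anomaly coefficient, we prove the
following statements about homogeneous solutions.
\begin{itemize}
\item[(A)] For any potential and any state, a geodesically complete universe
whose $w$ is positive and finite at each time has $\rho<0$, $p<0$, and
$\sup w\ge w_*$. If the coupling $e^{2\phi}$ is bounded, then $\sup w\ge3$.
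\item[(B)] For every constant $w\ge w_*$, there are a potential and a state for
which a smooth, geodesically complete universe of bounded curvature has exactly
this $w$, and expands and accelerates at all times. For $w\ge3$, the coupling can
be kept below any prescribed positive number.
\item[(C)] For every $w_0\ge w_*$, $\delta>0$, and positive integer $K$, there
are a potential and a state for which a smooth, geodesically complete, expanding
universe of bounded curvature has $w_0\le w\le w_0+\delta$ and passes from
deceleration to acceleration at least $K$ times.
\end{itemize}
In Sec.~\ref{sec:gen}, the energy-momentum tensors are calculated, and the field
equations are reduced to a system that contains $w$ but not the potential.
Statement (A) is derived in Sec.~\ref{sec:bound}, and the solutions of (B) and
(C) are constructed in Sec.~\ref{sec:sol}. The results and their limitations are
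discussed in Sec.~\ref{sec:dis}.

\section{Energy-momentum tensors with a dilaton potential}
\label{sec:gen}

Following Ref.~\cite{ky}, we count the kinetic term of the dilaton as matter and
write $S=S_{\rm G}+S_{\rm Cl}+S_{\rm Qt}$, where
\begin{align}
 S_{\rm G}&=\frac1{2\pi}\int d^2x\sqrt{-g}\,e^{-2\phi}R,\\
 S_{\rm Cl}&=\frac1{2\pi}\int d^2x\sqrt{-g}\Big[4e^{-2\phi}(\nabla\phi)^2
   -2V(\phi)-\frac12\sum_{i=1}^N(\nabla f_i)^2\Big],\\
 S_{\rm Qt}&=\frac{\kappa}{2\pi}\int d^2x\sqrt{-g}\Big[-\frac14R\frac1\Box R
   +(\gamma-1)(\nabla\phi)^2-\frac\gamma2\phi R\Big],
\end{align}
and $\kappa=(N-24)/12>0$. The potential $V$ is any function that is smooth on
the range of the dilaton. The action of Ref.~\cite{ky} is the case $\gamma=2$,
$V=0$.

We write the metric as $-e^{2\sigma(t)}dx^+dx^-=-d\tau^2+a^2dx^2$, with
$x^\pm=t\pm x$ and $a=e^\sigma$, and take $\phi=\phi(t)$. Space may be a line or
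a circle. An overdot denotes $d/dt$, a prime denotes $d/d\tau$, and $H=a'/a$. The
curvature is $R=2a''/a=2\ddot\sigma/a^2$, so acceleration means $R>0$. The
tensors $T_{\mu\nu}=-(2\pi/\sqrt{-g})\,\delta S/\delta g^{\mu\nu}$ of the two
matter actions are
\begin{align}
 T^{\rm Cl}_{\pm\pm}&=-e^{-2\phi}\dot\phi^2+\frac12\sum_i(\partial_\pm f_i)^2,
 &T^{\rm Cl}_{+-}&=\frac12a^2V,\label{Tcl}\\
 T^{\rm Qt}_{\pm\pm}&=-\kappa t_\pm+\frac\kappa4\Big[\ddot\sigma-\dot\sigma^2
   -\frac\gamma2(\ddot\phi-2\dot\sigma\dot\phi)-(\gamma-1)\dot\phi^2\Big],
 &T^{\rm Qt}_{+-}&=-\frac\kappa4\Big(\ddot\sigma-\frac\gamma2\ddot\phi\Big),
 \label{Tqt}
\end{align}
where $t_\pm(x^\pm)$ specifies the quantum state. The kinetic term of the dilaton
is Weyl invariant, so it does not contribute to $T^{\rm Cl}_{+-}$. (Such a
contribution was kept in Ref.~\cite{ky} and gave the classical part the state
parameter $1/3$; the covariant definition gives $1$.)

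The $\pm\pm$ field equations equate
$\frac12\sum_i(\partial_\pm f_i)^2-\kappa t_\pm$, which depends only on $x^\pm$,
to one and the same function of $t$. Hence
\begin{equation}
 \frac12\sum_i(\partial_\pm f_i)^2-\kappa t_\pm=\frac{\cal E}2
\end{equation}
with a constant ${\cal E}$, and the state enters only through this constant. The
conformal vacuum on the line has ${\cal E}=0$, and radiation gives ${\cal E}>0$.
The vacuum on a circle of coordinate length $L_0$ has the Casimir value
${\cal E}=-2\pi^2\kappa/L_0^2$. We allow all real ${\cal E}$.

For the total tensor $T=T^{\rm Cl}+T^{\rm Qt}$, the comoving energy density and
pressure are given by $a^2\rho=T_{++}+2T_{+-}+T_{--}$ and
$a^2p=T_{++}-2T_{+-}+T_{--}$. The metric equations
$(g_{\mu\nu}\Box-\nabla_\mu\nabla_\nu)e^{-2\phi}=T_{\mu\nu}$ read
\begin{equation}
 \rho=\kappa Hz',\qquad p=-\kappa z'',\qquad z\equiv e^{-2\phi}/\kappa .
 \label{rhop}
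\end{equation}
We insert Eqs.~(\ref{Tcl}) and (\ref{Tqt}) and use the standard
fields~\cite{cn,ks}
\begin{equation}
 \chi=e^{-2\phi}+\kappa\Big(\sigma-\frac\gamma2\phi\Big),\qquad
 \Omega=e^{-2\phi}-\frac\kappa2(\gamma-2)\phi .
\end{equation}
The equations for $\rho$ and for $\rho-p$ then become
\begin{equation}
 \frac{\dot\chi^2-\dot\Omega^2}{2\kappa}=a^2V+{\cal E},\qquad
 \ddot\chi=2a^2V .
 \label{eom}
\end{equation}
These are the energy integral and the $\sigma$ equation of the reduced Lagrangian
$L=(\dot\Omega^2-\dot\chi^2)/2\kappa-a^2V$. Wherever $\dot\phi\ne0$, they
therefore imply the remaining dilaton equation,
\begin{equation}
 a^2\frac{dV}{d\phi}=2\Big(z+\frac{\gamma-2}4\Big)\ddot\Omega
 -2\Big(z+\frac\gamma4\Big)\ddot\chi .
 \label{dil}
\end{equation}
Eliminating the potential from Eq.~(\ref{eom}), we obtain
\begin{equation}
 \ddot\chi=\frac{\dot\chi^2-\dot\Omega^2}\kappa-2{\cal E}.
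 \label{null}
\end{equation}

A geodesic with affine parameter $\lambda$ and conserved momentum $k$ obeys
$(d\tau/d\lambda)^2=\epsilon+k^2/a^2$, with $\epsilon=0,\pm1$. Thus an expanding
universe is geodesically complete if and only if
\begin{equation}
 -\infty<\tau<\infty\qquad\text{and}\qquad\int_{-\infty}^0a\,d\tau=\infty .
 \label{complete}
\end{equation}
Necessity follows from the comoving and the null geodesics. For sufficiency,
$|d\tau/d\lambda|\le(1+|k|)/\min(1,a)$ keeps $\tau$, and with it the velocity,
bounded on every bounded interval of $\lambda$.

We shall see that only solutions with $H>0$ and $z'<0$ are relevant. For these,
$s=-\ln z$ increases and can serve as time. We denote $d/ds$ by a subscript and
define
\begin{gather}
 n=\sigma_s>0,\qquad u=1-(w-1)n,\qquad m=(1+w)n-1,\qquad Q=a/s',\nonumber\\
 D=z+\frac\gamma4-n,\qquad J=z+\frac{\gamma-2}4,\qquad
 E=\frac{2{\cal E}}{\kappa\dot s^2}=\frac{2{\cal E}Q^2}{\kappa a^4}.
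 \label{defs}
\end{gather}
Then $\chi_s=-\kappa D$, $\Omega_s=-\kappa J$, and $a\,d\tau=Q\,ds$.
Equation~(\ref{rhop}) says that $w=-d\ln|z'|/d\sigma$. Since $z'=-zs'$ and
$\dot s=as'$, it follows that
\begin{equation}
 (\ln s')_s=1-wn,\qquad(\ln\dot s)_s=u,\qquad(\ln Q)_s=m .
 \label{kin}
\end{equation}
In particular $\ddot\chi=-\kappa\dot s^2(D_s+uD)$, and Eq.~(\ref{null}) becomes
\begin{equation}
 D_s=J^2+E-D\Big(z+\frac\gamma4+1-wn\Big).
 \label{Deq}
\end{equation}
Written for $n$, and supplemented by the constancy of ${\cal E}$, this is the
system
\begin{equation}
 n_s=F(n)-zm-E,\qquad E_s=-2uE,
 \label{sys}
\end{equation}
where
\begin{equation}
 F(n)=\Big(\frac\gamma4-n\Big)\Big(1+\frac\gamma4-wn\Big)-\frac{(\gamma-2)^2}{16}
 =wn^2-n-\frac\gamma4m+\frac{\gamma-1}4 .
 \label{F}
\end{equation}
From $\dot\sigma=n\dot s$, the curvature is $R=2s'^2A$, with
\begin{equation}
 A=n_s+nu=n^2-(1+w)\Big(z+\frac\gamma4\Big)n+z+\frac{2\gamma-1}4-E .
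 \label{A}
\end{equation}
None of these relations assumes that $w$ is constant.

The reduction can be reversed, in the spirit of the reconstruction of
inflationary potentials~\cite{em}. Take a smooth function $w(s)$ and a solution
of Eq.~(\ref{sys}) with $n>0$. Define $\sigma$, $s'$, and $\tau$ by integrating
$\sigma_s=n$, the first of Eqs.~(\ref{kin}), and $d\tau=ds/s'$. Then
${\cal E}=\kappa E\dot s^2/2$ is constant, and Eq.~(\ref{null}) holds. Since
$s=2\phi+\ln\kappa$, the formula
\begin{equation}
 V=\frac\kappa2\,s'^2\,(D^2-J^2-E)
 \label{V}
\end{equation}
defines a smooth function of $\phi$. With this potential both of
Eqs.~(\ref{eom}) hold, and hence so does Eq.~(\ref{dil}). We thus have an
expanding solution of all the field equations, whose state parameter is the given
$w(s)$.

\section{The lower bound on the state parameter}
\label{sec:bound}

Consider any geodesically complete solution with $\rho\ne0$ and $w>0$ at all
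times. Below, $C$ and $c$ denote positive constants that may change from line to
line. By Eq.~(\ref{rhop}), $H$ never vanishes, and after a time reversal, which
preserves $\rho$ and $p$, we may take $H>0$. The pressure also has a fixed sign.
If it were positive, $z(\tau)$ would be positive and strictly concave on the
whole real line, which is impossible. Therefore
\begin{equation}
 p<0,\qquad\rho<0,\qquad z'<0,\qquad z''>0 .
 \label{signs}
\end{equation}
Thus the negative energy density and pressure seen in Ref.~\cite{ky} are
unavoidable in a complete universe. Convexity also gives $z\ge c|\tau|$ at early
times, so $s\to-\infty$ in the past. We now treat the two signs of ${\cal E}$
separately.

\subsection{States with ${\cal E}\ge0$}

Equation~(\ref{null}) can be written as
\begin{equation}
 \frac{d^2}{dt^2}e^{-\chi/\kappa}
 =\frac{\dot\Omega^2+2\kappa{\cal E}}{\kappa^2}\,e^{-\chi/\kappa}\ge0 .
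\end{equation}
If $\dot\chi\ge0$ at some time, convexity gives $\dot\chi\ge0$ at all earlier
times. Then $\chi$ is bounded above in the past, that is,
$a\le Cz^{-\gamma/4}e^{-z}$. Since $z\ge c|\tau|$, this contradicts
Eq.~(\ref{complete}). Hence $\dot\chi<0$ always, or
\begin{equation}
 D>0,\qquad 0<n<z+\frac\gamma4 .
 \label{Dpos}
\end{equation}
This step is a focusing argument of the kind familiar from the generalized second
law~\cite{fpst,wall}.

Suppose that $w\le M<\infty$ at all sufficiently late times. If $s$ had a finite
future limit, Eq.~(\ref{Dpos}) would bound $\sigma$ from above. Then
$|z'|\propto\exp(-\int w\,d\sigma)$ would stay away from zero, and $z$ would
vanish at a finite $\tau$. Consequently,
\begin{equation}
 s\to\infty\quad\text{and}\quad e^{2\phi}\to\infty\qquad\text{as }\tau\to\infty .
 \label{strong}
\end{equation}
By Eq.~(\ref{kin}), completeness now requires the divergence of
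\begin{equation}
 \int^\infty d\tau=C\int^\infty ds\,\exp\int^s(wn-1)\,d\tilde s .
 \label{tau}
\end{equation}
For $\gamma\le0$, Eq.~(\ref{Dpos}) gives $wn-1\le Mz-1$, and the integral
converges. For $\gamma>0$, we put $b=(\gamma-2)/\gamma$ and divide
Eq.~(\ref{Deq}) by $D$, which gives
$wn-1=(\ln D)_s+z+\gamma/4-(J^2+E)/D$. We multiply this by $b^2$, add
$n=z+\gamma/4-D$, and complete the square. The result is the identity
\begin{equation}
 n+b^2(wn-1)=\frac{\gamma-1}\gamma+\frac{4z}{\gamma^2}+b^2(\ln D)_s
 -\frac{(D-bJ)^2+b^2E}D .
 \label{key}
\end{equation}
The last fraction is nonnegative, and $n\ge[(wn-1)+1]/M$. Therefore
\begin{equation}
 \Big(b^2+\frac1M\Big)(wn-1)\le-\Big(\frac1M-\frac{\gamma-1}\gamma\Big)
 +\frac{4z}{\gamma^2}+b^2(\ln D)_s .
\end{equation}
Toward the future, $z=e^{-s}$ is integrable and $D$ is bounded above. If
$1/M>(\gamma-1)/\gamma$, the exponent in Eq.~(\ref{tau}) is thus at most $C-cs$,
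and the integral again converges. We conclude that
\begin{equation}
 {\cal E}\ge0:\qquad\limsup_{\tau\to\infty}w\ \ge\
 \begin{cases}\gamma/(\gamma-1),&\gamma>1,\\ \infty,&\gamma\le1.\end{cases}
 \label{future}
\end{equation}
Only the sign of ${\cal E}$ has been used. Equation~(\ref{future}) therefore
survives the addition of any minimally coupled classical matter with
$\rho_{\rm m}+p_{\rm m}\ge0$, which replaces $2{\cal E}$ in Eq.~(\ref{null}) by
$2{\cal E}+a^2(\rho_{\rm m}+p_{\rm m})$.

\subsection{States with ${\cal E}<0$}

In this case the restriction comes from the past. Suppose that $w\le M<3$ for
$s\le s_0$. We take $s_0$ so early that $Z\equiv z+1+\gamma/4$ lies between $z/2$
and $2z$ there. Equation~(\ref{sys}), the second form of $F$, and $n\le1+m$ give
$n_s+Zm\ge|E|+(\gamma-5)/4$. Hence
\begin{equation}
 \Big(\ln Q+\frac nZ\Big)_s=m+\frac{n_s}Z+\frac{nz}{Z^2}
 \ge\frac{|E|}{2z}-\frac Cz .
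\end{equation}
Since $n>0$ and $1/z$ is integrable toward the past, integration from $s$ to
$s_0$ yields
\begin{equation}
 Q\le Ce^{-I},\qquad I(s)\equiv\int_s^{s_0}\frac{|E|}{2z}\,d\tilde s .
 \label{Qup}
\end{equation}
On the other hand, the logarithmic derivative of $Q/(a^{1+M}z)$ is
$(w-M)n\le0$, so that $a^{1+M}\le CQ/z$ for $s\le s_0$. With $q=4/(1+M)>1$, the
expression for $E$ in Eq.~(\ref{defs}) then gives
\begin{equation}
 |I_s|=\frac{|E|}{2z}\ge c\,Q^{2-q}z^{q-1}\ge c\,Q^{2-q}.
 \label{Ilow}
\end{equation}
Combining Eqs.~(\ref{Qup}) and (\ref{Ilow}), we find
\begin{equation}
 \int_{-\infty}^{s_0}Q\,ds=\int_{-\infty}^{s_0}Q^{q-1}Q^{2-q}\,ds
 \le C\int_0^\infty e^{-(q-1)I}\,dI<\infty,
\end{equation}
which contradicts Eq.~(\ref{complete}). Thus, for every $\gamma$,
\begin{equation}
 {\cal E}<0:\qquad\limsup_{\tau\to-\infty}w\ge3 .
 \label{past}
\end{equation}

The smaller of the bounds (\ref{future}) and (\ref{past}) is $w_*$. If the
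coupling is bounded, then either ${\cal E}<0$ and Eq.~(\ref{past}) applies, or
${\cal E}\ge0$ and $w$ is unbounded by Eq.~(\ref{strong}). Together with
Eq.~(\ref{signs}), this proves (A).

\section{The accelerating universes with a positive state parameter}
\label{sec:sol}

By the last paragraph of Sec.~\ref{sec:gen}, it suffices to solve
Eq.~(\ref{sys}). A solution with $n>0$ on $-\infty<s\le s_1$ is past complete and
has bounded curvature there if $s'$ and $A$ are bounded and
$\int_{-\infty}^{s_1}Q\,ds=\infty$. We use two elementary tools.

The first is the shooting argument of Wa\.zewski~\cite{waz}. Suppose that
solutions cannot blow up inside a strip, and that they cross both of its edges
strictly inward as $s$ increases. Take a segment of data at $s=s_1$ that joins
the two edges, and evolve it backward. The data that leave through the upper edge
and those that leave through the lower edge form disjoint, nonempty, relatively
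open sets. These cannot cover the segment, so some solution stays strictly inside
the strip for all $s\le s_1$.

The second concerns a function obeying $Y_s=-BY+G$ for $s\le s_1$, with $B\ge z$,
$G>0$, and $|Y|\le Cz$. When we integrate from $s_0$, the initial term
$Y(s_0)\exp(-\int_{s_0}^sB)$ tends to zero as $s_0\to-\infty$, because
$\int_{s_0}^sB\ge z(s_0)-z(s)$. Hence
\begin{equation}
 Y(s)=\int_{-\infty}^sG(r)\,e^{-\int_r^sB}\,dr,\qquad 0<Y\le\sup(G/B).
 \label{lin}
\end{equation}

\subsection{The conformal vacuum}
\label{sec:vac}

Let $E=0$ and $\gamma>1$, and let $w\ge\gamma/(\gamma-1)$ be constant. For
$n<1/w$, the two factors in the first form of Eq.~(\ref{F}) exceed
$(\gamma-2)^2/4\gamma$ and $\gamma/4$, respectively, so $F>0$. Also
$F(\gamma/4)\le0$. The smallest zero $n_\infty$ of the convex quadratic $F$
therefore satisfies
\begin{equation}
 1/w\le n_\infty\le\gamma/4 .
\end{equation}
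Consider the strip $1/(1+w)\le n\le n_\infty$. On its lower edge $n_s=F>0$, and
on its upper edge $n_s=-zm<0$. By shooting, there is a solution that stays inside
it for all real $s$. Differentiating Eq.~(\ref{sys}), we get
\begin{equation}
 n_{ss}=-\Big[(1+w)z-\frac{dF}{dn}\Big]n_s+zm .
 \label{nss}
\end{equation}
Inside the strip $dF/dn\le0$ and $m>0$, so Eq.~(\ref{lin}) gives $0<n_s\le C$ for
all $s$. In particular, $A$ is bounded.

In the past, $m=(F-n_s)/z=O(1/z)$. Thus $Q$ tends to a positive constant, and
$\int Q\,ds$ diverges. Moreover $1-wn\to1/(1+w)$, so $s'\to0$.

In the future, $F=n_s+zm$ is integrable, so $n\to n_\infty$ and $n_s\to0$. If
$wn_\infty>1$, then $s'\to0$ by Eq.~(\ref{kin}). If $wn_\infty=1$, then
$dF/dn\le-\gamma/4$ at $n_\infty$, and convexity gives
$F\ge\gamma(n_\infty-n)/4$. In that case $(\ln s')_s=w(n_\infty-n)$ is
integrable, and both $s'$ and $H=ns'$ tend to positive constants. This de Sitter
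ending occurs at $w=\gamma/(\gamma-1)$, where $F(1/w)=0$. In either case $s'$ is
bounded, so the universe is complete and its curvature is bounded.

Finally, let $w\le3$, and write
\begin{equation}
 F=\Big(\frac\gamma4-n\Big)u+\Big(\frac\gamma4-n\Big)^2-\frac{(\gamma-2)^2}{16}.
\end{equation}
If $u$ were negative at $n_\infty$, we would have $n_\infty>1/(w-1)\ge1/2$. Then
$0\le\gamma/4-n_\infty<(\gamma-2)/4$, which gives the contradiction
$F(n_\infty)<0$. Hence $u>0$ inside the strip, and $A=n_s+nu>0$ at all times.
This proves (B) for $w_*\le w<3$.

These solutions have a closed form. For $\psi=a^{-w}\propto|z'|$ and
$\vartheta=z\,d/dz$, Eq.~(\ref{sys}) is the linear equation
\begin{equation}
 \vartheta^2\psi-\Big[(1+w)\Big(z+\frac\gamma4\Big)+1\Big]\vartheta\psi
 +w\Big(z+\frac{2\gamma-1}4\Big)\psi=0 .
\end{equation}
With $\mu=wn_\infty$, the function $z^{-\mu}\psi$ obeys Kummer's equation in the
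variable $(1+w)z$. Up to a factor, the only solution of that equation without
exponential growth at $+\infty$ is the Tricomi function $U$~\cite{dlmf}. Since
$n$ is bounded, $\psi$ grows at most as a power of $z$, and so
\begin{equation}
 a^{-w}\propto z^\mu\,
 U\Big(\mu-\frac w{1+w},\ 2\mu-\frac{(1+w)\gamma}4,\ (1+w)z\Big).
\end{equation}
For example, the universe that saturates the bound in the BPP model, with
$\gamma=w=2$, is
\begin{equation}
 a=(zU)^{-1/2},\qquad z'=-c_0\,zU,\qquad
 V=\frac{\kappa c_0^2}8\,z^2\,\frac{dU}{dz}\Big(\frac{dU}{dz}-4U\Big),
 \label{example}
\end{equation}
where $U=U(\frac13,\frac12,3z)$ and $c_0>0$ sets the unit of time.

\subsection{The Casimir vacuum}
\label{sec:cas}

Now let $\gamma$ be arbitrary, let $w\ge3$ be constant, and take $E<0$. In terms
of $\zeta=-E/z>0$ and $y=z(m-\zeta)$, Eq.~(\ref{sys}) gives
\begin{equation}
 n_s=F-y,\qquad\zeta_s=\zeta\,[(w-3)n+m],\qquad
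 y_s=-y+z\,[(1+w)(F-y)-\zeta_s].
 \label{zy}
\end{equation}
We also differentiate the last expression in Eq.~(\ref{A}), using $n_s=A-nu$ and
$E_s=-2uE$, and then eliminate $E$ by Eq.~(\ref{A}). This gives $A_s=-BA+G$, with
\begin{align}
 B&=(1+w)\Big(z+\frac\gamma4\Big)+2-2wn,\nonumber\\
 G&=z\,[u^2+2(w-1)n^2]+u\Big[\gamma-\frac12-\frac{(1+w)\gamma}4\,n\Big].
 \label{BG}
\end{align}
The coefficient of $z$ in $G$ is at least $c(1+n^2)$, and the other term is at
most $C(1+n^2)$ in modulus. Hence $G>0$ for every $n$ once $z$ is large enough.

Choose a constant $C_0$ larger than the maximum of $|F|+|\zeta_s|$ on the box
$0\le\zeta\le5$, $-1/2\le m\le6$. Then choose $z_0\ge10C_0$ such that, for
$z\ge z_0$, we have $G>0$ for all $n$ and $B\ge z$ on the box. Let
$z_1=e^{-s_1}$ be any number with $z_1\ge2z_0$.

We first construct the solution for $s\le s_1$, from data with $\zeta(s_1)=4$ in
the strip $|y|\le C_0$. In this strip $|m-\zeta|\le C_0/z\le1/10$, so $n>0$, and
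\begin{equation}
 \Big(\ln\zeta+\frac{C_0}z\Big)_s=(w-3)n+m+\frac{C_0}z\ge\zeta>0 .
 \label{mono}
\end{equation}
Under backward evolution in the strip we therefore have $\zeta\le4e^{1/10}<5$,
and the solution stays in the box. By Eq.~(\ref{zy}) and the choice of $C_0$, the
edges $y=\pm C_0$ are crossed strictly inward as $s$ increases. Shooting gives a
solution with $|y|<C_0$ for all $s\le s_1$. On it $A=F-y+nu$ is bounded, and
Eq.~(\ref{lin}) shows that $A>0$.

By Eq.~(\ref{mono}), $\zeta$ has a limit as $s\to-\infty$, and the same
inequality forces this limit to be zero. Thus $m\to0$ and $s'\to0$. If
$\int_{-\infty}^{s_1}\zeta\,ds$ converges, then $m$ is integrable and $Q$ tends
to a positive constant. If it diverges, we use
$(\ln(Q/\zeta))_s=-(w-3)n\le0$, which gives $Q\ge c\,\zeta$. In both cases
$\int_{-\infty}^{s_1}Q\,ds=\infty$, and the solution is past complete.

To continue it to the future, we use $\sigma$ as time. A subscript $1$ denotes
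the value at $s_1$. Put $h=\dot\sigma=a'$ and
$P=-\dot z=P_1e^{-(w-1)(\sigma-\sigma_1)}$. Since $\dot h=\dot s^2A$, the system
becomes
\begin{equation}
 \frac{dz}{d\sigma}=-\frac Ph,\qquad
 h\frac{dh}{d\sigma}=h^2-(1+w)\Big(1+\frac\gamma{4z}\Big)hP
 +\Big(\frac1z+\frac{2\gamma-1}{4z^2}\Big)P^2+\frac{2|{\cal E}|}\kappa .
 \label{fut}
\end{equation}
At $s_1$ we have $A>0$ and $m_1\ge3.9$, so that $(w-1)n_1\ge(1+m_1)/2>2$. As long
as $z\ge z_1/2$, we have $G>0$, and $A$ cannot reach zero. Then $h\ge h_1$, and
\begin{equation}
 z_1-z\le\frac{P_1}{(w-1)h_1}=\frac{z_1}{(w-1)n_1}<\frac{z_1}2 .
\end{equation}
Hence $z$ never reaches $z_1/2$, and the acceleration never stops. The solution
exists for all $\sigma\ge\sigma_1$, because $dh/d\sigma$ grows at most linearly
in $h$.

For $H=he^{-\sigma}$, Eq.~(\ref{fut}) gives
\begin{equation}
 \frac{d\ln H}{d\sigma}=\frac{2|{\cal E}|}{\kappa h^2}+O(P).
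\end{equation}
Since $P$ is integrable, $H$ is bounded away from zero, and $h\ge ce^\sigma$. The
whole right-hand side is then integrable and tends to zero. Therefore
$H\to H_\infty>0$, $R\to2H_\infty^2$, and $\tau=\int d\sigma/H\to\infty$. The
universe is complete, has bounded curvature, and ends in a de Sitter phase.

The dilaton approaches a finite value without reaching it. Since $z'$ and
$z''=-wHz'$ tend to zero, Eqs.~(\ref{eom}) and (\ref{dil}) show that $V$ and
$dV/d\phi$ have finite limits, with $V\to\kappa H_\infty^2/2$. The potential thus
extends beyond that value as a continuously differentiable function. At all times
\begin{equation}
 \kappa e^{2\phi}=1/z<2/z_1,
\end{equation}
and $z_1$ may be arbitrarily large. This completes the proof of (B).

\subsection{Transitions from deceleration to acceleration}

Take the solution of (B) with $w=w_0$, and fix $s_1$, which in the Casimir case
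is the one used above. As $s\to-\infty$, $A$ is bounded and $n\to1/(1+w_0)$. We
can therefore choose $K$ distinct times before $s_1$ at which
\begin{equation}
 A<\delta\Big(z+\frac\gamma4\Big)n .
 \label{choice}
\end{equation}
Let $w(s)$ be a smooth function with values in $[w_0,w_0+\delta]$, equal to
$w_0+\delta$ at these times and to $w_0$ outside intervals of length $\eta$
around them. We solve Eq.~(\ref{sys}) with this $w(s)$, keeping the old solution
before the first interval. By Gronwall's inequality, $n$ and $E$ change only by
$O(\eta)$ up to $s_1$.

The last expression in Eq.~(\ref{A}) contains $w$ explicitly. At each chosen
time, $A$ thus changes by $-\delta(z+\gamma/4)n+O(\eta)$. For small $\eta$ it
becomes negative there by Eq.~(\ref{choice}), while it remains positive outside
the intervals.

The future evolution requires only strict inequalities at $s_1$, and these
persist for small $\eta$. In the conformal vacuum they are
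$1/(1+w_0)<n<n_\infty$ and $n_s>0$, the latter being preserved by
Eq.~(\ref{nss}). In the Casimir vacuum they are $E<0$, $A>0$, and
$(w_0-1)n>2$. The new solution is therefore complete, has bounded curvature, and
accelerates for $s\ge s_1$. It solves the field equations with the single
potential~(\ref{V}), which proves (C).

The decelerating eras just constructed are short, but in the BPP model such an
era can also be arbitrarily long. For $\gamma=2$ and $E=0$,
\begin{equation}
 n_s=\Big(\frac12-n\Big)\Big(\frac32-wn\Big)-zm .
 \label{bpp}
\end{equation}
Start with the solution of Sec.~\ref{sec:vac} for a constant $w=w_1>3$. It has
$n_\infty=3/(2w_1)$ and $A\to3(3-w_1)/(4w_1^2)<0$, so it eventually decelerates
while $\sigma\to\infty$. After any desired number of decelerating $e$-folds, lower
$w$ smoothly to $2$. During this change, Eq.~(\ref{bpp}) keeps $n$ in $(0,1/2)$.
Afterward $n_s\ge F(1/3)>0$ as long as $n\le1/3$, so $n$ ends up in the strip
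$1/3<n<1/2$. There $F\ge(1/2-n)/2$ is integrable and $n_s$ is bounded. Hence
$n\to1/2$, $A\to1/4$, and $s'$ tends to a positive constant. This complete
universe has an early accelerating era, a decelerating era as long as we wish,
and a final de Sitter era, with $2\le w\le w_1$ throughout.

\section{Discussion}
\label{sec:dis}

We have shown that the positive constant state parameters of geodesically
complete, eternally accelerating universes fill exactly the interval
$[w_*,\infty)$, with $w_*$ given by Eq.~(\ref{wstar}). For the quantum action
used in Ref.~\cite{ky}, this interval is $[2,\infty)$, and its endpoint is
attained by Eq.~(\ref{example}). If the coupling is required to be bounded, the
interval is $[3,\infty)$ for every $\gamma$, so that it does not depend on the
choice of counterterm within the family. Neither threshold depends on $\kappa$.
Since $w_*>1$, no complete universe in these models has $0<w\le1$ at all times,
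although $w=1$ is the value for the incomplete BPP solutions with $V=0$, for
which $\ddot\Omega=0$.

When $w$ varies, the bound concerns its supremum and cannot be made pointwise.
For instance, for $\gamma>2$ and $V={\cal E}=0$ there is a regular solution
$a\propto e^\phi$ of the type found in Refs.~\cite{bk,ky98,zas}. It has $n=1/2$,
and Eq.~(\ref{sys}) gives $w=1+2(\gamma-2)/(4z+\gamma-2)$. This rises from $1$ to
$3$, in agreement with Eq.~(\ref{future}).

Some limitations should be noted. The lower bound holds for every potential,
whereas the potentials in (B) and (C) are constructed from the desired $w$. All
statements refer to homogeneous solutions of the covariant one-loop equations, so
they do not cover evolution with modified Poisson brackets, and we have not
studied stability. Finally, the solutions with constant $w<3$ necessarily run to
strong coupling, where higher loops may matter. Those of Sec.~\ref{sec:cas} are
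free of this difficulty: they combine a positive state parameter with nonsingular
accelerated expansion while $\kappa e^{2\phi}$ stays small for all time.

\begin{thebibliography}{99}
\bibitem{sn} A. G. Riess {\it et al.}, Astron. J. {\bf 116}, 1009 (1998);
S. Perlmutter {\it et al.}, Astrophys. J. {\bf 517}, 565 (1999).
\bibitem{cghs} C. G. Callan, S. B. Giddings, J. A. Harvey, and A. Strominger,
Phys. Rev. D {\bf 45}, R1005 (1992).
\bibitem{rst} J. G. Russo, L. Susskind, and L. Thorlacius, Phys. Rev. D {\bf 46},
3444 (1992).
\bibitem{bpp} S. Bose, L. Parker, and Y. Peleg, Phys. Rev. D {\bf 52}, 3512
(1995); Phys. Rev. Lett. {\bf 76}, 861 (1996).
\bibitem{cn} J. Cruz and J. Navarro-Salas, Phys. Lett. B {\bf 375}, 47 (1996)
[hep-th/9512187].
\bibitem{mr} F. D. Mazzitelli and J. G. Russo, Phys. Rev. D {\bf 47}, 4490
(1993).
\bibitem{rey} S.-J. Rey, Phys. Rev. Lett. {\bf 77}, 1929 (1996).
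\bibitem{gv} M. Gasperini and G. Veneziano, Phys. Lett. B {\bf 387}, 715 (1996).
\bibitem{bk} S. Bose and S. Kar, Phys. Rev. D {\bf 56}, 4444 (1997)
[hep-th/9705061].
\bibitem{ky98} W. T. Kim and M. S. Yoon, Phys. Lett. B {\bf 423}, 231 (1998).
\bibitem{zas} O. B. Zaslavskii, {\it Exactly solvable models of two-dimensional
dilaton cosmology with quantum backreaction}, hep-th/0305199.
\bibitem{ky} W. Kim and M. S. Yoon, {\it Positive equation-of-state parameter in
the accelerating dilaton cosmology}, gr-qc/0703065.
\bibitem{ky06} W. Kim and M. S. Yoon, Phys. Lett. B {\bf 645}, 82 (2007)
[gr-qc/0608032].
\bibitem{ky07} W. Kim and M. Yoon, JHEP {\bf 0704}, 098 (2007) [gr-qc/0703019].
\bibitem{ks} W. Kim and E. J. Son, {\it Two non-commutative parameters and
regular cosmological phase transition in the semi-classical dilaton cosmology},
arXiv:0708.1059.
\bibitem{em} G. F. R. Ellis and M. S. Madsen, Class. Quantum Grav. {\bf 8}, 667
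(1991).
\bibitem{fpst} T. M. Fiola, J. Preskill, A. Strominger, and S. P. Trivedi,
Phys. Rev. D {\bf 50}, 3987 (1994).
\bibitem{wall} A. C. Wall, Class. Quantum Grav. {\bf 30}, 165003 (2013)
[arXiv:1010.5513].
\bibitem{waz} T. Wa\.zewski, Ann. Soc. Polon. Math. {\bf 20}, 279 (1947).
\bibitem{dlmf} {\it NIST Digital Library of Mathematical Functions}, Secs.~13.2
and 13.7.
\end{thebibliography}

\end{document}
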